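\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cpl}{\mathscr C}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Transportation Cost Inequality on Path Spaces
by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the law of the diffusion with generator $\frac12(\Delta+Z)$
on a complete Riemannian manifold, where $Z$ is $C^1$ and $\Ric-\nabla Z$
has a lower bound. We give an elementary proof of the Fang--Wang--Wu
transportation cost inequality for $\mu$ in the uniform distance, with
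the sharp constant and without a growth condition on $Z$. The proof
combines Kantorovich duality with one application of the parabolic
maximum principle. It needs no log-Sobolev inequality, gradient estimate,
Girsanov transformation or coupling by parallel displacement.
\end{abstract}

\section{Introduction}

Talagrand's inequality \cite{T} bounds the quadratic transportation cost
to a Gaussian measure by the relative entropy. For diffusions on
manifolds, it was first obtained in the $L^2$-distance and the intrinsic
distance between paths \cite{Wa1,Wa2}. The uniform distance was treated
by Wu and Zhang \cite{WZ} on $\R^d$, and by Fang, Wang and Wu \cite{FWW}
on manifolds. Our aim is a simpler proof of the main theorem of
\cite{FWW}.

Throughout, $M$ is a complete connected Riemannian manifold without
boundary, $\rho$ is its distance, and $L=\frac12(\Delta+Z)$ with $Z$ a
$C^1$ vector field. We suppose that, for some $K\in\R$,
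\begin{equation}\label{curv}
\Ric(U,U)-\ip{\nabla_UZ}{U}\ge -K|U|^2,\qquad U\in TM.
\end{equation}
As recalled in \cite{FWW,Wa3}, the $L$-diffusion $X_t$ then does not
explode. Fix $T>0$, and let $\mu^x$ be its law on $W(M):=C([0,T];M)$ when
$X_0=x$. We equip $W(M)$ with the distance
$$d_\infty(\gamma,\eta):=\max_{t\in[0,T]}\rho(\gamma_t,\eta_t).$$
For probability measures $\mu_1,\mu_2$ on a metric space $(S,d)$, write
$\Cpl(\mu_1,\mu_2)$ for the set of their couplings, and
$$W_{2,d}^2(\mu_1,\mu_2):=\inf_{\pi\in\Cpl(\mu_1,\mu_2)}\pi(d^2).$$
When $K=0$, the expression $(\e^{Kt}-1)/K$ means $t$.

\begin{thm}\label{main}
Assume \eqref{curv}. Let $o\in M$ and $\mu=\mu^o$. Then
\begin{equation}\label{TCI}
W_{2,d_\infty}^2(F\mu,\mu)\le 2\,\frac{\e^{KT}-1}{K}\,\mu(F\log F),
\qquad F\ge0,\ \mu(F)=1.
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{FWW}, where it is also assumed that $K\ge0$
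and that $|Z|$ obeys a growth condition. (The generator is printed there
as $\frac12\Delta+Z$, but the equation \cite[(1.2)]{FWW} which defines
$\mu$ has generator $\frac12(\Delta+Z)$. Example 1.1 shows that the
constant belongs to the latter.) The original proof passes through a
log-Sobolev inequality for the damped gradient, the Otto--Villani
theorem, Malliavin calculus and conformal changes of metric.

The simplest earlier proof known to us is that of Wang \cite{Wa3}, who
removed the two extra assumptions and also allowed a convex boundary.
Following \cite{WZ}, he uses martingale representation and Girsanov's
theorem to realize $F\mu$ by adding an adapted drift. He then couples this
process with an $L$-diffusion by parallel displacement, and applies
It\^o's formula to the distance between the two. On the cut locus,
however, parallel displacement is not well defined and $\rho$ is not
smooth. Both the construction of the coupling and the It\^o formula
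therefore rest on further theory, for which see \cite{Ke,ATW}.

We work instead with the dual problem, where no process has to be
constructed. Let $P_t$ be the semigroup of $X_t$, and let $C>0$ solve
$C'=KC+2$. We show that, for every constant $m\ge0$, the constraint
$$f(x)-g(y)\le m\vee\frac{\rho(x,y)^2}{C(t)}$$
is preserved when $(f,g,t)$ is replaced by
$(\log P_{t-s}\e^f,\,P_{t-s}g,\,s)$ with $s<t$. The constant $m$ records
the cost already incurred by two paths, so iterating this statement
produces the uniform distance. Its proof is the first and second
derivative test at a single maximum point. At such a point $\rho^2$ may be
replaced by the energy of a curve, and the cut locus plays no role. Apart
from the second variation formula, the only tools are the classical
solvability of the heat equation on a bounded domain and Kantorovich
duality. They are stated as (A) and (B) below, and neither involves
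curvature.

The ingredients have precedents. The closest is due to Natile, Peletier
and Savar\'e \cite{NPS}. By doubling variables, they propagate a
Kantorovich constraint along a linear backward equation on $\R^d$ and
deduce contraction of transportation costs. For the pair $(P_tf,P_tg)$
and the quadratic cost on manifolds, see \cite{Ku,BaGL}. Borell
\cite{Bo} proved Gaussian inequalities by showing that the heat flow
preserves multi-point constraints; see also \cite{BH}. Lemma \ref{two} is
a variant of the distance comparison of Andrews and Clutterbuck
\cite[Section 2]{AC}, and the correspondence between doubling of variables
and coupling is explained in \cite{PP}. The dual form of the
transportation cost inequality is due to Bobkov and G\"otze \cite{BG}, and
induction along a Markov chain goes back to Marton \cite{Ma}. What we have
not found elsewhere is Proposition \ref{step}, which compares
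$\log P_t\e^f$ with $P_tg$ under the barrier $m\vee(\rho^2/C)$, and its
use on the path space.

\paragraph{Example 1.1.} Take $M=\R$, $o=0$ and $Z(x)=Kx$. Under $\mu$,
$\gamma_T$ is a centered Gaussian variable with variance
$b=(\e^{KT}-1)/K$. The density $F=\exp(\gamma_T-b/2)$ shifts its mean to
$b$, and $\mu(F\log F)=b/2$. Hence
$$W_{2,d_\infty}^2(F\mu,\mu)\ge b^2=2b\,\mu(F\log F),$$
so the constant in \eqref{TCI} is sharp. For the generator
$\frac12\Delta+Z$ the variance would be $(\e^{2KT}-1)/(2K)$, which exceeds
$b$ if $K>0$. For that generator one must therefore impose \eqref{curv} on
$2Z$.

\medskip
Section 2 contains the maximum principle for one time step. In Section 3
we iterate it to prove Theorem \ref{main}. Section 4 shows that the
inequality of \cite{FWW} on the free path space follows in a few more
lines.

\section{The case of one time step}

Fix $C_0>0$ with $KC_0+2\ge0$, and put
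\begin{equation}\label{C}
C(t):=C_0\e^{Kt}+2\,\frac{\e^{Kt}-1}{K},\qquad t\ge0.
\end{equation}
Then $C'=KC+2=(KC_0+2)\e^{Kt}$, so $C$ is positive and non-decreasing.

\subsection{A two-point estimate}

\begin{lem}\label{two}
Let $u$ and $v$ be $C^2$ near $x$ and $y$ respectively, and let
$\Phi\in C^2(\R)$ be non-decreasing. Suppose that
$$(x',y')\mapsto u(x')-v(y')-\Phi\big(\rho(x',y')^2\big)$$
has a local maximum at $(x,y)$. Then, with $\rho=\rho(x,y)$ and
$p=\Phi'(\rho^2)$,
$$|\nabla u(x)|=2p\rho,\qquad Lu(x)-Lv(y)\le Kp\rho^2.$$
\end{lem}

\begin{proof}
Let $\sigma:[0,1]\to M$ be any minimal geodesic from $x$ to $y$ (constant
if $x=y$), so that $|\dot\sigma|=\rho$. For a smooth vector field $V$
along $\sigma$, set
$$\sigma_\delta(a):=\exp_{\sigma(a)}\big(\delta V(a)\big),\qquad
E(\delta):=\int_0^1|\dot\sigma_\delta(a)|^2\,\dd a.$$
We have $\rho(\sigma_\delta(0),\sigma_\delta(1))^2\le E(\delta)$, with
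equality at $\delta=0$. So the $C^2$ function
$$h(\delta):=u(\sigma_\delta(0))-v(\sigma_\delta(1))-\Phi(E(\delta))$$
has a local maximum at $0$.

The first variation formula reads
$E'(0)=2\ip{V}{\dot\sigma}\big|_0^1$. Since $h'(0)=0$ and the vectors
$V(0),V(1)$ are arbitrary,
$$\nabla u(x)=-2p\,\dot\sigma(0),\qquad \nabla v(y)=-2p\,\dot\sigma(1).$$
This gives $|\nabla u(x)|=2p\rho$, and also
\begin{equation}\label{drift}
Zu(x)-Zv(y)=2p\ip{Z}{\dot\sigma}\Big|_0^1
=2p\int_0^1\ip{\nabla_{\dot\sigma}Z}{\dot\sigma}\,\dd a.
\end{equation}

Now let $V$ be parallel, so that $E'(0)=0$. The curves
$\delta\mapsto\sigma_\delta(a)$ are geodesics, so the second variation
formula has no boundary term, and $h''(0)\le0$ becomes
$$\Hess_u(V(0),V(0))-\Hess_v(V(1),V(1))\le pE''(0)
=-2p\int_0^1\ip{R(V,\dot\sigma)\dot\sigma}{V}\,\dd a.$$
Summing over a parallel orthonormal frame, we get
$$\Delta u(x)-\Delta v(y)\le
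-2p\int_0^1\Ric(\dot\sigma,\dot\sigma)\,\dd a.$$
Add \eqref{drift}, divide by $2$, and use \eqref{curv} and $p\ge0$.
\end{proof}

\subsection{The maximum principle}

We use the following classical fact.

\medskip\noindent
{\bf (A)} {\it Let $D\subset M$ be a relatively compact open set with
smooth, possibly empty, boundary, and let $\tau_D$ be the exit time of $X$
from $D$. For $\phi\in C_c(D)$, the function
$$P_t^D\phi(x):=\E_x\big[\phi(X_t)1_{\{t<\tau_D\}}\big]$$
is continuous on $[0,\infty)\times\bar D$ and vanishes for
$x\in\partial D$. On $(0,\infty)\times D$ it is $C^{1,2}$ and satisfies
$\partial_tP_t^D\phi=LP_t^D\phi$.}

\medskip\noindent
This is the solvability of the Dirichlet problem for a parabolic equation
with H\"older coefficients (see \cite[Chapter 3]{Fr}), together with the
usual representation of the solution as an expectation.

Choose such sets $D_n\uparrow M$, and $\chi_n\in C_c(D_n)$ with
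$0\le\chi_n\uparrow1$. By dominated convergence,
\begin{equation}\label{exhaust}
P_t\phi(x)=\lim_{n\to\infty}P_t^{D_n}(\chi_n\phi)(x),
\qquad \phi\in C_b(M),\ x\in M.
\end{equation}
For $\phi\ge0$ the limit is increasing, so $P_t\phi$ is lower
semicontinuous. Applying this to $\|\phi\|_\infty\pm\phi$ and using
$P_t1=1$, we recover the familiar fact that the kernel $P_t(x,\cdot)$ is
weakly continuous in $x$.

\begin{prp}\label{step}
Let $0\le s<t$, $m\ge0$ and $f,g\in C_b(M)$. If
\begin{equation}\label{hyp}
f(x)-g(y)\le m\vee\frac{\rho(x,y)^2}{C(t)},\qquad x,y\in M,
\end{equation}
then
\begin{equation}\label{concl}
\log P_{t-s}\e^f(x)-P_{t-s}g(y)\le m\vee\frac{\rho(x,y)^2}{C(s)},
\qquad x,y\in M.
\end{equation}
\end{prp}

\begin{proof}
Subtracting the same constant from $f$ and $g$, we may assume that
$f,g\le0$. Fix $\eps>0$ and smooth the maximum by setting
$\theta(a):=\eps\log(\e^{m/\eps}+\e^{a/\eps})$. Then
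$$m\vee a\le\theta(a)\le (m\vee a)+\eps,\qquad 0\le\theta'\le1.$$
Fix also $D=D_n$ and $\chi=\chi_n$. For $r\in[s,t]$ put
$$u_r:=\log P^D_{t-r}(\chi\e^f)\in[-\infty,0],\qquad
v_r:=P^D_{t-r}(\chi g).$$
By (A), at points of $[s,t)\times D$ (where $u$ is finite, for the first
equation),
\begin{equation}\label{pde}
\partial_ru=-Lu-\tfrac12|\nabla u|^2,\qquad \partial_rv=-Lv.
\end{equation}
We claim that, on $[s,t]\times\bar D\times\bar D$,
$$\Psi(r,x,y):=u_r(x)-v_r(y)
-\theta\Big(\frac{\rho(x,y)^2}{C(r)}\Big)-\eps(t-r)\le0.$$

Suppose not. Since $\Psi$ is a continuous map from a compact set into
$[-\infty,\infty)$, it attains a positive maximum at some point $(r,x,y)$.
At this point:
\begin{itemize}
\item $r<t$, by \eqref{hyp} and the inequalities $u_t\le f$, $v_t\ge g$;
\item $u_r(x)$ is finite, and hence $x\in D$;
\item $y\in D$, because $u_r\le0$, $\theta\ge0$, and $v_r=0$ on
$\partial D$.
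\end{itemize}
In particular $\partial_r\Psi(r,x,y)\le0$. Write $\rho=\rho(x,y)$,
$C=C(r)$ and $q=\theta'(\rho^2/C)\in[0,1]$. Lemma \ref{two} applies to
$u_r$, $v_r$ and $\Phi=\theta(\cdot/C)$, with $p=q/C$. (It does not
require the geodesic from $x$ to $y$ to stay in $D$.) Together with
\eqref{pde} and $C'=KC+2$, it yields
\begin{align*}
\partial_r\Psi
&=-\big(Lu_r(x)-Lv_r(y)\big)-\frac12|\nabla u_r(x)|^2
  +\frac{q\rho^2C'}{C^2}+\eps\\
&\ge-\frac{Kq\rho^2}{C}-\frac{2q^2\rho^2}{C^2}
  +\frac{q\rho^2(KC+2)}{C^2}+\eps
 =\frac{2q(1-q)\rho^2}{C^2}+\eps>0.
\end{align*}
This contradiction proves the claim. To obtain \eqref{concl}, take $r=s$,
let $\eps\to0$, and then let $n\to\infty$ using \eqref{exhaust}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The finite-dimensional estimate}

For a partition $I=\{0=t_0<\dots<t_N=T\}$, put
$$\Lambda_I(\gamma):=(\gamma_{t_0},\dots,\gamma_{t_N})\in M^{N+1},\qquad
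d_I(z,z'):=\max_{0\le j\le N}\rho(z_j,z_j').$$
A subscript $I$ on a measure on $W(M)$ denotes its image under
$\Lambda_I$.

\begin{prp}\label{chain}
Let $f,g\in C_b(M^{N+1})$ satisfy
\begin{equation}\label{adm}
f(z)-g(z')\le \frac{d_I(z,z')^2}{C(T)},\qquad z,z'\in M^{N+1}.
\end{equation}
Then
$$\log\mu^x_I(\e^f)-\mu^y_I(g)\le\frac{\rho(x,y)^2}{C_0},
\qquad x,y\in M.$$
\end{prp}

\begin{proof}
Put $f_N=f$ and $g_N=g$. For $k=N,\dots,1$ and $z=(z_0,\dots,z_{k-1})$,
define
\begin{align*}
f_{k-1}(z)&:=\log\int_M\e^{f_k(z,x)}\,P_{t_k-t_{k-1}}(z_{k-1},\dd x),\\
g_{k-1}(z)&:=\int_M g_k(z,x)\,P_{t_k-t_{k-1}}(z_{k-1},\dd x).
\end{align*}
These functions are bounded and continuous, since
$\delta_z\otimes P_t(z_{k-1},\cdot)$ is weakly continuous in $z$. By the
Markov property, $f_0(x)=\log\mu_I^x(\e^f)$ and $g_0(y)=\mu_I^y(g)$. So it
suffices to show, by backward induction on $k$, that
\begin{equation}\label{ind}
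f_k(z)-g_k(z')\le c_k(z,z'):=
\max_{0\le j\le k}\frac{\rho(z_j,z_j')^2}{C(t_j)},
\qquad z,z'\in M^{k+1}.
\end{equation}

For $k=N$ this follows from \eqref{adm}, because $C(t_j)\le C(T)$. Assume
\eqref{ind} for some $k\ge1$. Fix $z,z'\in M^k$ and let
$m=c_{k-1}(z,z')$. Then $f_k(z,\cdot)$ and $g_k(z',\cdot)$ satisfy
\eqref{hyp} with $t=t_k$. Proposition \ref{step} with $s=t_{k-1}$,
evaluated at $(z_{k-1},z'_{k-1})$, gives
\[
f_{k-1}(z)-g_{k-1}(z')\le
m\vee\frac{\rho(z_{k-1},z'_{k-1})^2}{C(t_{k-1})}=c_{k-1}(z,z').
\qedhere
\]
\end{proof}

\subsection{Passage to the path space}

We recall Kantorovich duality, together with the compactness of the set of
couplings; see \cite[Theorem 5.10(i) and the proof of Theorem 4.1]{V}.

\medskip\noindent
{\bf (B)} {\it Let $\mu_1,\mu_2$ be probability measures on a Polish space
$S$, and let $c\ge0$ be continuous on $S\times S$. Then
$\Cpl(\mu_1,\mu_2)$ is weakly compact, and
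$$\min_{\pi\in\Cpl(\mu_1,\mu_2)}\pi(c)=\sup\{\mu_1(f)-\mu_2(g)\},$$
where the supremum is over all $f,g\in C_b(S)$ such that
$f(z)-g(z')\le c(z,z')$ for all $z,z'\in S$.}

\medskip
The next lemma is the standard limiting argument, also used in
\cite{Wa2,FWW}.

\begin{lem}\label{limit}
For probability measures $\alpha,\beta$ on $W(M)$,
$$W_{2,d_\infty}^2(\alpha,\beta)\le
\sup_I W_{2,d_I}^2(\alpha_I,\beta_I).$$
\end{lem}

\begin{proof}
Denote the right side by $A$. Let $I_n=\{jT2^{-n}:0\le j\le2^n\}$ and
$d_n(\gamma,\eta)=\max_{t\in I_n}\rho(\gamma_t,\eta_t)$, so that
$d_n\uparrow d_\infty$. The sets
$$\Cpl_n:=\{\pi\in\Cpl(\alpha,\beta):\ \pi(d_n^2)\le A\}$$
decrease. They are weakly closed, hence compact, because $d_n^2$ is
continuous and non-negative. They are also non-empty: draw $(z,z')$ from
an optimal coupling of $\alpha_{I_n}$ and $\beta_{I_n}$, and then draw two
paths independently from $\alpha(\cdot\,|\,\Lambda_{I_n}=z)$ and
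$\beta(\cdot\,|\,\Lambda_{I_n}=z')$. So some $\pi$ belongs to every
$\Cpl_n$, and $\pi(d_\infty^2)\le A$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be a partition, and let $f,g\in C_b(M^{N+1})$ satisfy \eqref{adm}.
Proposition \ref{chain} with $x=y=o$ gives
\begin{equation}\label{dual}
\log\mu_I(\e^f)\le\mu_I(g).
\end{equation}
By Jensen's inequality for the probability measure $F\mu$,
$$(F\mu)_I(f)-\mu(F\log F)
=\int_{\{F>0\}}\log\frac{\e^{f\circ\Lambda_I}}{F}\;F\,\dd\mu
\le\log\mu_I(\e^f).$$
Hence $(F\mu)_I(f)-\mu_I(g)\le\mu(F\log F)$. Taking the supremum over
$f,g$ and using (B), we obtain
$$W_{2,d_I}^2\big((F\mu)_I,\mu_I\big)\le C(T)\,\mu(F\log F).$$
As $I$ is arbitrary, Lemma \ref{limit} gives
\begin{equation}\label{final}
W_{2,d_\infty}^2(F\mu,\mu)\le C(T)\,\mu(F\log F).
\end{equation}
Letting $C_0\downarrow0$ in \eqref{C} yields \eqref{TCI}.
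\end{proof}

\section{An extension to random initial points}

The parameter $C_0$ can also account for an initial distribution. This
recovers \cite[Theorem 4.1]{FWW} with the same constant.

\begin{thm}
Assume \eqref{curv} with $K\ge0$. Let $\nu$ be a probability measure on
$M$ and $C_0>0$ a constant such that
\begin{equation}\label{init}
W_{2,\rho}^2(h\nu,\nu)\le C_0\,\nu(h\log h),\qquad h\ge0,\ \nu(h)=1.
\end{equation}
Then $\mu:=\int_M\mu^x\,\nu(\dd x)$ satisfies
$$W_{2,d_\infty}^2(F\mu,\mu)\le
\Big(C_0\e^{KT}+2\,\frac{\e^{KT}-1}{K}\Big)\mu(F\log F),
\qquad F\ge0,\ \mu(F)=1.$$
\end{thm}

\begin{proof}
The passage from \eqref{dual} to \eqref{final} is valid for any
probability measure on $W(M)$, so we only have to check \eqref{dual}. Let
$f,g\in C_b(M^{N+1})$ satisfy \eqref{adm}, and put
$$f_0(x)=\log\mu_I^x(\e^f),\qquad g_0(y)=\mu_I^y(g),\qquad
h=\e^{f_0}/\nu(\e^{f_0}).$$
By Proposition \ref{chain} and \eqref{init},
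$$\nu(hf_0)-\nu(g_0)\le\frac{W_{2,\rho}^2(h\nu,\nu)}{C_0}
\le\nu(h\log h)=\nu(hf_0)-\log\nu(\e^{f_0}).$$
Thus $\log\nu(\e^{f_0})\le\nu(g_0)$, which is \eqref{dual}.
\end{proof}

\end{document}
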